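\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\eps{\varepsilon}

\title{On the number of distances between two point sets in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that between a set of $m$ points and a set of $n\geq m^{7/4}$ points in $\R^3$ there are $\gg\min\{m,(mn/\log m)^{1/3}\}$ distinct distances. Apart from the logarithm this is best possible, as a pair of sets in perpendicular planes shows. If one of the sets is coplanar, the corresponding bound holds for all $m$ and $n$. The proof finds many triangles whose three bisecting planes are rich, and shows that there are too few rich planes to serve them all.
\end{abstract}

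\section{Introduction}

For disjoint sets $A,B\subset\R^3$ with $|A|=m$ and $|B|=n$, let
$$\Delta(A,B)=\{\|a-b\|:\ a\in A,\ b\in B\}.$$
How small can this set be? Putting one of the sets on a circle and the other on its axis gives $|\Delta(A,B)|\leq\min\{m,n\}$. When the sizes are closer one can do better. For positive integers $p,q$ and a large $Q$, take
\begin{align*}
A&=\big\{\big(i,\sqrt{Q+j-i^2},\,0\big):\ 1\leq i\leq p,\ 1\leq j\leq pq\big\},\\
B&=\big\{\big(i',0,\sqrt{Q+j'-i'^2}\big):\ 1\leq i'\leq q,\ 1\leq j'\leq pq\big\},
\end{align*}
with integer $i,j,i',j'$. The squared distances are $2Q+j+j'-2ii'$, so there are fewer than $4pq$ of them, while $|A|=p^2q$ and $|B|=pq^2$. For $\sqrt n\leq m\leq n^2$, choose $p=\lceil(m^2/n)^{1/3}\rceil$, $q=\lceil(n^2/m)^{1/3}\rceil$ and pass to subsets. Thus for all $m,n$ there are two planar sets with
\begin{equation}\label{upper}
|\Delta(A,B)|\leq16\min\{m,\,n,\,(mn)^{1/3}\}.
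\end{equation}
We show that these examples are optimal, up to a factor of order $\log^{1/3}m$, whenever $n\geq m^{7/4}$.

The bipartite distance problem goes back to Elekes \cite{El}, and the second example is a two-sided version of his circle grid. In the plane, that grid has $O(\sqrt{mn})$ distances for $n\geq m^3$. Mathialagan \cite{Ma} proved that it is optimal in this range, and that $\sqrt{mn}/\log n$ is a lower bound, up to a constant, for all $2\leq m\leq n$. In $\R^4$ two orthogonal circles leave a single distance. The three-dimensional problem is raised in Sheffer's survey \cite[Section 5]{Sh}, where even the case of sets lying in two planes is described as unsettled. Sharir and Solomon \cite{SS} obtained lower bounds when one set lies on a surface of bounded degree containing no plane or sphere. For unrestricted sets, the best bound we know of comes from counting incidences with congruent spheres \cite{KMSS,Za}. It is of order $\min\{m,n,(mn)^{1/4}\}$, which for $m\leq n$ meets \eqref{upper} only when $n$ is at least of order $m^3$.

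The problem for a single set in $\R^3$ has recently been solved, by Tidor, Yu and Zakharov \cite{TYZ} up to a factor $n^{o(1)}$, and by OpenAI \cite{OAI} up to a constant. These theorems do not bound $|\Delta(A,B)|$, since they also count the distances within $A$ and within $B$.

\medskip
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X$ is at most an absolute constant times $Y$, and $X\sim Y$ if $X\ll Y\ll X$. Our result is the following.

\begin{theorem}\label{main}
Let $A,B\subset\R^3$ be disjoint, with $|A|=m\geq2$ and $|B|=n$. Suppose that $n\geq m^{7/4}$, or that $A$ lies in a plane. Then
$$|\Delta(A,B)|\gg\min\Big\{m,\ n,\ \Big(\frac{mn}{\log m}\Big)^{1/3}\Big\}.$$
Moreover, this many distances occur between a single point of one set and the other set.
\end{theorem}

In particular, the minimum of $|\Delta(A,B)|$ is $\sim m$ for $n\geq m^2\log m$, while by \eqref{upper} it is $o(m)$ for $n=o(m^2)$. The theorem determines the exponent for all $m,n$ when one set is coplanar. For general sets it leaves the range $m\leq n<m^{7/4}$ open. There, applying it to a subset of $A$ gives only $|\Delta(A,B)|\gg n^{11/21}\log^{-1/3}n$, although this still exceeds $(mn)^{1/4}$.

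\medskip
The proof uses four standard results. The first one holds in $\R^3$ as well as in the plane, by generic projection.

\begin{theorem}[Szemer\'edi--Trotter \cite{ST}]\label{ST}
There are $O((NL)^{2/3}+N+L)$ incidences between $N$ points and $L$ lines. For $v\geq2$, the number of lines containing at least $v$ of the points is $O(N^2/v^3+N/v)$.
\end{theorem}

Projecting from a point gives a consequence that will be used twice.
\begin{itemize}
\item[$(*)$] Let $x\in X\subset\R^3$ and $|X|\leq N$. If $v\geq2$ and $v\gg\sqrt N$, then $O(N/v)$ planes contain at least $v$ distinct lines joining $x$ to other points of $X$.
\end{itemize}

\begin{theorem}[Beck \cite{Be}]\label{beck}
If no line contains more than half of a planar set $X$, then $X$ spans $\gg|X|^2$ lines. Hence, for an absolute $c_0>0$, at least $c_0|X|$ points of $X$ lie on at least $c_0|X|$ of these lines each.
\end{theorem}

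\begin{theorem}[Crossing lemma \cite{ACNS,Le}]\label{cross}
A simple graph with $N$ vertices, drawn in the plane with $Y$ crossings, has $O(N+N^{2/3}Y^{1/3})$ edges.
\end{theorem}

\begin{theorem}[Guth--Katz \cite{GK}]\label{GK}
Given $n$ points in $\R^3$ and $d\geq1$, there is a nonzero polynomial of degree at most $d$ such that each cell, that is each connected component of the complement of its zero set, contains $O(n/d^3)$ of the points. There are $O(d^3)$ cells, and a plane or a sphere meets $O(d^2)$ of them.\footnote{For the last sentence see, e.g., \cite[Theorem A.2]{SoTa}.}
\end{theorem}

Counting triples of equidistant points with rich bisectors is the method of Solymosi and T\'oth \cite{SoTo}, building on Sz\'ekely \cite{Sz}, whose argument Mathialagan adapted to two sets in the plane. Space decompositions were applied to distances in $\R^3$ in \cite{APST}, among other works. In the plane, the three bisectors of a triangle determine a line through each vertex, and Beck's theorem completes the argument of \cite{SoTo}. In space they determine only a plane. The main new step, Lemma \ref{types} below, deals with this, and it is the source of the restriction $n\geq m^{7/4}$.

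\section{Proof of Theorem \ref{main}}

A plane or sphere \emph{crosses} a set $C$ if $C$ lies neither on it nor in one of the two open regions that it bounds. We need a partition lemma of a familiar kind, cf.\ \cite{KMS}.

\begin{lemma}\label{part}
Let $|B|=n=us^3$, where $u,s\geq1$. Then $B$ can be partitioned into $O(s^3)$ parts of size at most $u$, so that every plane and every sphere crosses $O(s^2)$ parts.
\end{lemma}

\begin{proof}
A plane or sphere has an equation $f=0$, with $f$ affine or of the form $\|x-a\|^2-r^2$. The parts it crosses depend only on the signs of $f$ on $B$, so it suffices to consider finitely many $f$. Take $\eta>0$ such that all their nonzero values on $B$ exceed $2\eta$ in modulus. Move the points of $B$ so that their coordinates become algebraically independent and each value of each $f$ changes by less than $\eta$.

Apply Theorem \ref{GK} to the moved points, with $d\sim s$ chosen so that each cell holds at most $u$ of them. By independence, fewer than $\binom{d+3}{3}$ points lie on the zero set. Make each of these a part on its own, and let the cells define the other parts. If $f=0$ crosses a part, then the corresponding cell has points on both sides of one of the surfaces $f=\pm\eta$, and so meets that surface. This happens for $O(s^2)$ cells.
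\end{proof}

Suppose that a point $a\notin B$ has at most $D$ distances to $B$, and let $D_{a,C}$ be its number of distances to a part $C$. If $D_{a,C}\geq2$, then all the corresponding spheres about $a$ cross $C$. Hence
\begin{equation}\label{local}
\sum_C D_{a,C}\ll s^3+Ds^2 .
\end{equation}

The \emph{mirror} $\pi_{xy}$ of two distinct points is their perpendicular bisecting plane. A \emph{triangle} is an ordered non-collinear triple $(x,y,z)$, and its \emph{type} is $(\pi_{xy},\pi_{xz},\pi_{yz})$. These three planes are distinct and meet in the \emph{axis} of the triangle, which is the axis of its circumcircle. Each of them crosses any set containing the triangle.

Let $\A$ be a finite set of points, or a finite set of lines. Write $|\pi|$ for the number of members of $\A$ contained in a plane $\pi$, and put
$$S(k)=\sum_{\pi:\ |\pi|\geq k}|\pi| .$$

\begin{lemma}\label{types}
Let $B$ be partitioned as in Lemma \ref{part}, with $u$ sufficiently large, and let $|\A|=M$. For each $\alpha\in\A$ let $\T_\alpha$ be a family of triangles with pairwise disjoint vertex sets, each triangle lying in one part and having $\alpha$ contained in its axis. Suppose that
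$$\sum_{\alpha\in\A}|\T_\alpha|\gg Mn,$$
and that the triangles of any one $\T_\alpha$ in any one part have at most $T\ll\sqrt u$ types. Then $S(k)\gg Ms$ for some $k\gg M/T$.
\end{lemma}

\begin{proof}
Count a triangle once for each $\T_\alpha$ to which it belongs. There are $O(s^3)$ parts, each with at most $Mu$ triangles. So for some constant $c>0$, there are $\gg s^3$ parts with at least $cMu$ triangles each. Fix such a part $C$ and set
$$v=\Big\lfloor\frac{cu}{2T}\Big\rfloor\gg\sqrt u .$$
For each $\alpha$, group the triangles of $\T_\alpha$ in $C$ into \emph{stacks} of exactly $v$ triangles of the same type. Fewer than $Tv$ are left over for each $\alpha$, so at least $cMu/2$ triangles lie in stacks.

Consider a stack, and let $X$ be the set of its $v$ first vertices. The three mirrors share a line, so the product of the reflections in $\pi_{xy}$, $\pi_{yz}$, $\pi_{xz}$, applied in this order, is the reflection in a plane $\Pi$ through that line. The product takes $x$ to $y$, then to $z$, then back to $x$. Hence $X\subset\Pi$. Also, $\Pi$ contains $\alpha$ and meets the circumcircle of each triangle of the stack in just two points. So each triangle has a vertex off $\Pi$, and in particular $\Pi$ crosses $C$.

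Call a line \emph{heavy} if it contains more than $v/2$ points of $C$. By Theorem \ref{ST}, there are $O(u/v)=O(T)$ heavy lines, and they have $O((uT)^{2/3}+u+T)=O(u)$ incidences with $C$. For $x\in C$, let $\F_x$ consist of the planes that cross $C$ and either
\begin{itemize}
\item[(a)] contain at least $c_0v$ distinct lines joining $x$ to other points of $C$, or
\item[(b)] reflect a heavy line through $x$ onto a different heavy line.
\end{itemize}
By $(*)$, there are $O(T)$ planes of the first kind for each $x$. Two distinct lines are exchanged by at most two reflections. Therefore
\begin{equation}\label{few}
\sum_{x\in C}|\F_x|\ll uT .
\end{equation}

We claim that for $\gg v$ of the points $x\in X$, some plane of $\F_x$ contains $\alpha$. If no line contains more than half of $X$, then by Theorem \ref{beck} the plane $\Pi$ satisfies (a) for at least $c_0v$ of them. Otherwise, a line $\lambda\subset\Pi$ contains more than half of $X$ and is heavy. Take a triangle $(x,y,z)$ of the stack with $x\in\lambda$. It has a vertex off $\Pi$, say $y$. The mirror $\pi_{xy}$ is common to the whole stack, so it reflects $X$ into $C$, and the image of $\lambda$ is heavy. This image contains $y$ and thus differs from $\lambda$. So $\pi_{xy}$, which contains $\alpha$, satisfies (b). This proves the claim.

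The triangles in each $\T_\alpha$ are disjoint, so there are $\gg Mu$ pairs $(\alpha,x)$ with $\alpha$ contained in a plane of $\F_x$. By \eqref{few}, for a large constant $\Lambda$ the points with $|\F_x|>\Lambda T$ account for only $O(Mu/\Lambda)$ of these pairs. Hence for some $x\in C$ we have $|\F_x|\ll T$, and the planes of $\F_x$ together contain $\gg M$ members of $\A$. This remains true if we keep only the planes with $|\pi|\geq k$, where $k$ is a small constant multiple of $M/T$.

Thus for each of $\gg s^3$ parts, the sum of $|\pi|$ over the planes that cross it and have $|\pi|\geq k$ is $\gg M$. Since a plane crosses $O(s^2)$ parts, $s^2S(k)\gg Ms^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $m$ and $n$ are large. By discarding points from one of the sets, we may also assume that
$$\sqrt{m/\log m}\leq n\leq m^2\log m .$$
This preserves the hypothesis and changes the claimed bound by at most a constant factor. Suppose, for contradiction, that every point of either set has at most
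$$D=\eps\Big(\frac{mn}{\log m}\Big)^{1/3}\leq\eps m$$
distances to the other set. We shall first choose a large constant $J_0$, then a small constant $\eps$, and finally take $m$ large.

A point of $B$ has the same distance to at most two points of a line, so no line contains more than $2D$ points of $A$. As long as some line contains more than $\sqrt m$ of the remaining points of $A$, remove all of those points as one \emph{group}. The groups lie on distinct lines, and the final remainder $A_0$ has at most $\sqrt m$ points on any line. There are two cases.

\medskip
{\sf Case (i).} Suppose that $|A_0|\geq m/2$. Let $\A=A_0$. We first note that
\begin{equation}\label{ET}
S(k)\ll m^2/k\qquad\text{for } k\geq2\sqrt m ,
\end{equation}
which is a special case of a theorem of Elekes and T\'oth \cite{ET}. Indeed, if $|\pi|\geq k$, then by Theorem \ref{beck} at least $c_0|\pi|$ points of $A_0\cap\pi$ lie on at least $c_0k$ lines spanned by $A_0\cap\pi$. By $(*)$, a point of $A_0$ plays this role in $O(m/k)$ planes.

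Apply Lemma \ref{part} with $u=\sqrt{m/\log m}$ and $s=(n/u)^{1/3}$. Then $D=\eps us$, and \eqref{local} gives
$$\sum_C D_{a,C}\ll n/u+\eps n\qquad\text{for each }a\in A_0 .$$
Split the intersection of each part with each sphere about $a$ into disjoint triples, leaving at most two points over. This gives a family $\T_a$ of at least $n/4$ disjoint triangles whose axes contain $a$. In total there are at least $mn/8$ triangles.

Put $k_0=m/(8u)\geq2\sqrt m$, and call a plane \emph{rich} if $|\pi|\geq k_0$. At most $nu/2$ pairs of points lie in a common part. A pair whose mirror is not rich is a side of fewer than $k_0$ triangles, at most one for each $a$ on that mirror. So at least $mn/16$ triangles have three rich mirrors, and we keep only those.

If $A$ lies in a plane, no other plane can be rich. This is a contradiction, because the three mirrors of a triangle are distinct. We may therefore assume that $n\geq m^{7/4}$.

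Let $\theta_{a,C}$ be the number of rich planes through $a$ that cross $C$. By \eqref{ET},
$$\sum_{a,C}\theta_{a,C}\ll s^2S(k_0)\ll s^2mu .$$
Hence $O(ms^3/\Lambda)$ pairs $(a,C)$ have $\theta_{a,C}>\Lambda u/s$, and they carry $O(mn/\Lambda)$ triangles. Discard these triangles, with $\Lambda$ a large constant. There remain $\gg mn$ triangles, and each pair $(a,C)$ has at most
$$T=(\Lambda u/s)^3\ll u^4/n\leq\sqrt u\leq m^{1/4}$$
types, since $n\geq u^{7/2}$. Lemma \ref{types} now gives $k\gg m/T\gg m^{3/4}$ with $S(k)\gg ms$. By \eqref{ET}, $S(k)\ll mT$, so $s\ll m^{1/4}$. But $s=(n/u)^{1/3}\geq m^{5/12}$, a contradiction.

\medskip
{\sf Case (ii).} Suppose that the groups contain more than $m/2$ points. Sort them into classes with sizes in $[w,2w)$, where $w$ is a power of two and $\sqrt m/2<w\leq2D$. The classes with fewer than $J_0$ groups together contain at most $8J_0D\leq m/4$ points. So there is a class with $J\geq J_0$ groups and
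$$m/\log m\ll Jw\leq m .$$
Let $\A$ be the set of the $J$ lines carrying these groups, and choose $w$ points of $A$ on each of them. Put
$$K=\frac{Jwn}{D^3}\gg\eps^{-3},\qquad s=\frac{2D}{w}\geq1,\qquad u=\frac{n}{s^3}=\frac{Kw^2}{8J}.$$
Since $J<2\sqrt m<4w$, we have $u>Kw/32$. Apply Lemma \ref{part} with these $u$ and $s$.

Now call a plane \emph{rich} if it contains at least two lines of $\A$. For $\ell\in\A$ and a part $C$, let $\theta_{\ell,C}$ be the number of rich planes through $\ell$ that cross $C$. Let $D_{\ell,C}$ be the mean of $D_{a,C}$ over the $w$ chosen points $a\in\ell$. Fewer than $J$ rich planes contain $\ell$, so by Lemma \ref{part} and \eqref{local},
$$\sum_C\theta_{\ell,C}\ll Js^2,\qquad\sum_C D_{\ell,C}\ll ws^3 .$$
Call $C$ \emph{good} for $\ell$ if
\begin{equation}\label{good}
\theta_{\ell,C}\leq\Lambda J/s\quad\text{and}\quad D_{\ell,C}\leq\Lambda w .
\end{equation}
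Only $O(s^3/\Lambda)$ parts fail to be good. Fix an absolute constant $\Lambda$ for which the good parts contain at least $n/2$ points, for every $\ell$.

We claim that a good part is covered by $O(w)$ circles with axis $\ell$, counting points of $\ell$ as circles. Take $\ell$ to be the first coordinate axis. The map $x\mapsto(x_1,\|x\|^2)$ takes $C$ to a set of $N$ points in the plane, one for each circle that meets $C$. For $a=(t,0,0)$ we have $\|x-a\|^2=\|x\|^2-2tx_1+t^2$, so these $N$ points lie on $D_{a,C}$ lines of slope $2t$. Using all $w$ chosen points, Theorem \ref{ST} gives
$$wN\ll(NwD_{\ell,C})^{2/3}+N+wD_{\ell,C}.$$
As $w$ is large, $N\ll D_{\ell,C}^2/w+D_{\ell,C}\ll w$, as claimed.

Fix a direction of rotation about $\ell$. In each good part, split the points on each of these circles into consecutive triples $(x,y,z)$, leaving at most two points over. Each triple spans an arc from $x$ through $y$ to $z$, and the arcs on one circle are disjoint. Only $O(ws^3)=O(n/K)$ points are left over. So we obtain a family $\T_\ell$ of at least $n/8$ disjoint triangles with axis $\ell$, and at least $Jn/8$ triangles in total.

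Next we discard the triangles having a mirror that is not rich. Fix a part $C$. For each such triangle in $C$, join the corresponding two vertices along its arc. The resulting graph is simple, because a pair of points used by two different axes has both of them in its mirror. Its edges lie on $O(Jw)$ circles. Under a generic projection these become distinct ellipses, any two of which have at most four common points. After a small perturbation we get a drawing with $O((Jw)^2)$ crossings. By Theorem \ref{cross}, summed over the parts, the number of discarded triangles is
$$\ll s^3\big(u+u^{2/3}(Jw)^{2/3}\big)\ll Jn\big(J^{-1}+K^{-1/3}\big).$$
For $J_0$ large and $\eps$ small, at least $Jn/16$ triangles remain, each with three rich mirrors.

If $A$ lies in a plane, that is the only rich plane, and we again have a contradiction. So assume that $n\geq m^{7/4}$.

It remains to count types. If $C$ is good for $\ell$, then $\ell$ cuts the rich planes counted by $\theta_{\ell,C}$ into $O(J/s)$ half-planes. Each half-plane meets at most one arc on each of the $O(w)$ circles. Summing over all such $(\ell,C)$, the number of meetings between a half-plane and an arc is
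$$\ll Js^3\cdot\frac Js\cdot w=Jn\cdot\frac{Jw}{su}.$$
So we may discard at most $Jn/32$ further triangles and assume that every arc meets at most $L$ of its half-planes, where $L\ll Jw/(su)$. The half-planes that meet an arc are consecutive in the cyclic order about $\ell$. They include halves of $\pi_{xy}$, $\pi_{xz}$ and $\pi_{yz}$, in this order. Once the first of these is chosen, there are at most $L$ choices for each of the other two. Thus the number of types for each pair $(\ell,C)$ is
$$\ll\frac Js\,L^2\ll\frac{J^3w^2}{nu}=\frac{8J^4}{Kn},$$
which is at most some $T\sim J^4/n$.

We have $T\ll m^2/n\leq m^{1/4}\ll\sqrt u$, so Lemma \ref{types} applies. It gives
$$k\gg J/T\gg n/J^3\gg m^{1/4}\qquad\text{with}\qquad S(k)\gg Js .$$
Two planes through $\ell$ share no other line. Therefore each $\ell\in\A$ lies in at most $(J-1)/(k-1)$ planes with $|\pi|\geq k$, and $S(k)\ll J^2/k\ll JT$. It follows that $s\ll T$, and so
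$$D=\frac{ws}{2}\ll\frac{wJ^4}{n}\leq\frac{mJ^3}{n}\ll m^{3/4}.$$
However, $D\geq\eps m^{11/12}\log^{-1/3}m$. For large $m$ this is a contradiction, which completes the proof.
\end{proof}

\end{document}
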